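\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{reminder}{Reminder}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\setm}{\smallsetminus}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\lin}{line}

\begin{document}

\title{Detecting Simplices in Hypergraphs with Quantum Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the quantum query complexity of deciding whether an $r$-uniform
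hypergraph on $n$ vertices contains a \emph{simplex}, that is, $r+1$ vertices
all of whose $r$-subsets are edges. For $r=2$ this is triangle detection.
Write the optimal exponent of $n$ as $r/2+a_r$. Bounds for unstructured search
give $0\le a_r\le 1/2$. Ben-David and Yu asked for the limit of $a_r$, and
whether Grover search can be beaten in every rank. The best known lower bound
was $a_r\ge 1/12$, and no nontrivial upper bound was known for $r\ge5$.

We answer both questions by proving that, for every $r\ge2$,
\[
  \max\left\{\frac{r-1}{6r},\ \frac12-\sqrt{\frac2r}\right\}
  \;\le\; a_r \;\le\; \frac12-\frac1{2^{r+1}}\,.
\]
Thus Grover search is never optimal, but the possible saving in the exponent
tends to zero. The lower bound is new for every $r\ge3$; for tetrahedra it
raises the exponent from $19/12$ to $29/18$. Its proof reduces the problem to
constructing a slowly varying function on sets of edges, which we build from a
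hierarchy of codegree thresholds.
\end{abstract}

\section{Introduction}\label{sec:intro}

Triangle detection has been a testing ground for quantum query algorithms for
more than twenty years. Grover search~\cite{Gro96} over all vertex triples takes
$O(n^{3/2})$ queries to the adjacency matrix. But different triples share
edges, so one query says something about many of them, and a long line of
algorithms exploits this to go faster (see, e.g.,~\cite{BDH05,MSS07,LG14}).
Limits on such speedups have been much harder to establish. The first
superlinear lower bound appeared only this year~\cite{CGZ26}.

The same question arises in every dimension. A \emph{simplex} in an $r$-uniform
hypergraph is a set of $r+1$ vertices that spans all $r+1$ possible edges. Let
$\SF_{n,r}$ be the problem of deciding whether an $n$-vertex $r$-uniform
hypergraph has a simplex, where a query asks whether a given $r$-set is an
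edge. Let $\Q$ denote bounded-error quantum query complexity. For fixed $r$,
the upper and lower bounds for unstructured search~\cite{Gro96,BBBV97} place
$\Q(\SF_{n,r})$ between $\Omega(n^{r/2})$ and $O(n^{(r+1)/2})$. Ben-David and
Yu~\cite{BY24} therefore define
\[
  a_r:=\inf\{a:\ \Q(\SF_{n,r})=O(n^{r/2+a})\}\,,
\]
and they prove that $0\le a_2\le a_3\le\dots\le1/2$. In their Open Problem~2
they ask for the value of $\lim_{r\to\infty}a_r$, and whether the sequence is
strictly increasing. In their Open Problem~3 they ask whether there is a
nontrivial algorithm in every rank.

\subsection{Our Results}\label{sec:results}

We determine the limit and give an algorithm for every rank. Throughout, $r$ is
a constant, and the constants in asymptotic notation may depend on it. Our main
result is the lower bound.

\begin{theorem}[Lower bounds]\label{thm:lbs}
For every $r\ge2$,
\[
  \textup{(i)}\quad a_r\ge\frac{r-1}{6r}\,,
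  \qquad\qquad
  \textup{(ii)}\quad a_r\ge\frac12-\sqrt{\frac2r}\,.
\]
In particular, $\lim_{r\to\infty}a_r=1/2$.
\end{theorem}

The two parts are proved as Theorems~\ref{thm:pair} and~\ref{thm:hierarchy}.
The first part exceeds the previous bound of $1/12$ for every $r\ge3$. For
instance, detecting a tetrahedron in a $3$-uniform hypergraph takes
$n^{29/18-o(1)}$ queries. The second part says that, in high rank, the overlap
between candidate simplices is worth almost nothing in the exponent, although
each input bit belongs to about $n$ candidates.

Our second result, which is much easier, shows that the overlap is always worth
something.

\begin{theorem}[Upper bound]\label{thm:ub}
For every $r\ge2$, we have
$\Q(\SF_{n,r})=O\big(n^{(r+1)/2-2^{-(r+1)}}\big)$. In particular, $a_r<1/2$.
\end{theorem}

This is proved in Section~\ref{sec:alg}. Together, the two theorems show that
$a_r<a_{r+1}$ for infinitely many $r$. We do not prove this for every $r$, and
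we do not determine the rate at which $a_r$ converges.

\subsection{Closely Related Previous Work}\label{sec:close}

Le Gall, Nishimura and Tani~\cite{LNT16} gave an $O(n^{1.883})$-query algorithm
for $r=3$. Ben-David and Yu~\cite{BY24} gave an $O(n^{2.455})$-query algorithm
for $r=4$, based on a learning graph with thirty parameters. These bounds, and
the known triangle algorithms, are better than Theorem~\ref{thm:ub} in their
ranks. For $r\ge5$ we know of no earlier improvement on Grover search.

A simplex is a certificate of constant size, so the adversary method with
nonnegative weights cannot go past $n^{r/2}$~\cite{SS06,Zha05}. For subgraph
detection this barrier was overcome by Gilani and Zhou~\cite{GZ26}, using the
transfer framework of Belovs~\cite{Bel26}. They proved superlinear bounds for
cliques on at least four vertices, with exponents that tend to $2$. They work
with product distributions in which one certificate is present in expectation.
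For the family of all simplices this would force edge density about $1/n$,
where $O(n^{r/2})$ queries suffice.

The closest work to ours is the $\Omega(n^{13/12})$ lower bound for triangles of
Cornelissen, Gilani and Zhou~\cite{CGZ26}. They compare a random graph
conditioned to be triangle-free with one that has a planted triangle, and they
discount a candidate when many edges at its vertices have been recorded. By the
monotonicity of $a_r$, their theorem gives $a_r\ge1/12$ for all $r$. As far as
we know, this was the best lower bound in every rank.
Theorem~\ref{thm:lbs}(i) is the hypergraph counterpart of their bound, and for
$r=2$ it only recovers their exponent. Theorem~\ref{thm:lbs}(ii) needs a
discount that looks at faces of many different dimensions.

\subsection{Other Related Work}\label{sec:other}

We track a computation through its Fourier expansion in the input. This is
Zhandry's compressed oracle~\cite{Zha19}, in the form for biased bits used by
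Hamoudi and Magniez~\cite{HM23}. Comparing a negative computation with a planted
one, using weights that depend on the Fourier support, goes back to Belovs and
\v{S}palek~\cite{BS13}. Our \emph{potentials} are a weighted version of the dual
learning graph solutions of Belovs and Rosmanis~\cite{BR14}. The lower bounds in
these last two papers need a large input alphabet.

Our counting rests on the fact that few vertices can have large degree relative
to a given face. This is the heavy/light argument of Chiba and
Nishizeki~\cite{CN85}, in the relative-degree form that Chakrabarti and
Haris~\cite{CH21} use for counting simplices in streams. Our algorithm iterates
the idea behind the claw-finding algorithm of Buhrman et al.~\cite{BDH05}.

\section{Our Techniques}\label{sec:tech}

This section is an informal overview. Put $k=r+1$, and think of $k$ vertex
classes of size $n$, so that there are $n^k$ candidate simplices.

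\subsection{The Lower Bound}

\paragraph{Hard inputs.}
We include each edge independently with a probability $p$ slightly below
$n^{-1/r}$. The resulting hypergraph has many simplices, but a typical edge lies
in none. We destroy every simplex by deleting one specified edge from it, and
we obtain positive inputs by restoring a single deleted edge. Because we delete
edges, where \cite{CGZ26} conditions on the absence of triangles, the underlying
randomness remains a product distribution. The price is that one query depends
on many of the random bits.

\paragraph{Potentials.}
The state of an algorithm is a function of the random bits, so it has a Fourier
expansion indexed by sets $S$ of edges. One may think of $S$ as the set of edges
that have been \emph{recorded}. To each $S$ and each candidate $x$ we assign a
number $\beta(S,x)\in[0,1]$. It equals $1$ when nothing is recorded, and it
vanishes when more than half the edges of $x$ are recorded. Suppose that
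recording one edge changes the vector $\beta(S,\cdot)$ by at most $\sqrt\theta$,
in a suitably weighted Euclidean norm. We prove that about $n^{k/2}/\sqrt\theta$
queries are then necessary. The weight of a candidate grows by a factor $1/p$
for each of its recorded edges, so $\beta$ should vanish after only $j\ll r$ of
them.

\paragraph{A hierarchy of codegrees.}
We cannot simply drop $\beta(S,x)$ to zero when the $j$th edge of $x$ is
recorded, since one edge may play this role for very many candidates. In that
situation, however, some smaller face of those candidates already lies in many
recorded edges, and we can lower $\beta$ gradually as this codegree grows. This
step changes $\beta$ on all candidates through the smaller face, so it raises
the same difficulty one dimension lower.

We resolve this with one threshold for each face size. Call a face \emph{heavy}
if its codegree in $S$ reaches the threshold, and \emph{light} otherwise. We
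discount $x$ if it has a light face whose one-vertex extensions within $x$ are
all heavy. A light face has few heavy extensions, so few candidates are involved
in any one change. After $j$ levels we can afford to discount all candidates
through a heavy face. This gives $\theta\approx n^{2/(j+1)}p^{1-j}$, and we
choose $j\approx\sqrt{2r}$.

\subsection{The Algorithm}

One of the $k$ edges of a candidate avoids the last vertex class. Within a small
box of candidates we read all edges of this type once, and then search over the
last vertex, reusing what we have read. For each choice of that vertex there
remains a problem of the same kind with one edge type fewer. If the side lengths
of the box are $s,s^2,s^4,\dots$, the recursion saves a factor $\sqrt s$ over
Grover search.

\section{Preliminaries}\label{sec:prelim}

We fix $r\ge2$, write $k:=r+1$, and assume that $n$ is sufficiently large.

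\begin{definition}[Points, edges, codegrees]
Let $V_1,\dots,V_k$ be disjoint sets of $n$ vertices each. A \emph{point} is an
element $x$ of $X:=V_1\times\dots\times V_k$. For $I\subseteq[k]$, let
$x_{-I}:=\{x_i: i\notin I\}$, and write $x_{-i}$ for $x_{-\{i\}}$. The set
$x_{-i}$ is an \emph{edge of type $i$}. Let $E$ be the set of all $kn^r$ edges,
and put
\[
  \partial x:=\{x_{-1},\dots,x_{-k}\}\,,\qquad
  \lin(e):=\{x\in X:\ e\in\partial x\}\,.
\]
For $S\subseteq E$ and a vertex set $F$, let $\codeg_S(F)$ be the number of
edges of $S$ that contain $F$. We call $S$ \emph{$b$-sparse} if
$\codeg_S(F)\le b$ whenever $|F|=r-1$.
\end{definition}

Any two vertices of a simplex lie in a common edge. Hence a hypergraph
$H\subseteq E$ has a simplex if and only if $\partial x\subseteq H$ for some
point $x$. Note that $|\lin(e)|=n$, and that two distinct points have at most
one edge in common.

\begin{lemma}[Few heavy extensions]\label{lem:handshake}
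If $F\cap V_i=\varnothing$ and $\tau>0$, then at most $\codeg_S(F)/\tau$
vertices $v\in V_i$ satisfy $\codeg_S(F\cup\{v\})\ge\tau$.
\end{lemma}
\begin{proof}
Each edge contains at most one vertex of $V_i$.
\end{proof}

\paragraph{Quantum queries.}
We use the standard phase form of the query model. An algorithm acts on a
finite-dimensional Hilbert space $\cW$ with mutually orthogonal projectors
$Q_e$, one for each possible edge. It alternates input-independent unitaries
with the query $\Id-2\sum_{e\in H}Q_e$, and it accepts according to a final
projector $P_{\rm acc}$.

\paragraph{Fourier expansion.}
Fix a constant $c$ with $1/r<c<1$, and let $p:=n^{-c}$. In
Sections~\ref{sec:prelim}--\ref{sec:potentials}, hidden constants may also
depend on $c$. Let $\omega\in\{0,1\}^E$ have independent bits with
$\Pr[\omega_e=1]=p$, and write $\omega_T:=\prod_{e\in T}\omega_e$. For a function
$\phi$ of $\omega$ with scalar values or values in $\cW$, let
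$\norm{\phi}^2:=\EE\norm{\phi(\omega)}^2$. We call $\phi$ \emph{bounded} if
$\norm{\phi(\omega)}\le1$ for all $\omega$.

Let $\sigma:=\sqrt{p(1-p)}$ and $\chi_e:=(\omega_e-p)/\sigma$. The products
$\chi_S:=\prod_{e\in S}\chi_e$ form an orthonormal basis, and we write
$\phi=\sum_S\widehat\phi(S)\chi_S$. We identify a scalar function with the
operator of multiplication by it. The matrix entries $A(S',S)$ of an operator
always refer to this basis. Let $D_e$ be the projector onto the span of
$\{\chi_S: e\in S\}$, and let $\delta_e:=\omega_e-D_e$. On coordinate $e$, in the
basis $(1,\chi_e)$,
\begin{equation}\label{eq:matrices}
  \omega_e=\begin{pmatrix}p&\sigma\\ \sigma&1-p\end{pmatrix},\qquad
  D_e=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad
  \delta_e=\begin{pmatrix}p&\sigma\\ \sigma&-p\end{pmatrix}.
\end{equation}
Thus $\norm{\delta_e}=\sqrt p$. The matrix $\delta_e^+$ obtained from $\delta_e$
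by taking absolute values of the entries has norm $p+\sigma\le2\sqrt p$.

\begin{lemma}[Conditioning]\label{lem:cond}
For every $\phi$ and every $T\subseteq E$,
\[
  \norm{\omega_T\phi}^2\le2^{|T|}\sum_Sp^{|T\setm S|}\norm{\widehat\phi(S)}^2\,.
\]
\end{lemma}
\begin{proof}
When $\omega_e=1$ we have $\chi_e=\sqrt{(1-p)/p}$. Therefore
\[
  \norm{\omega_T\phi}^2=p^{|T|}\sum_{S_0\subseteq E\setm T}
  \Big\lVert\sum_{L\subseteq T}\Big(\frac{1-p}{p}\Big)^{|L|/2}
  \widehat\phi(S_0\cup L)\Big\rVert^2\,.
\]
Apply the Cauchy--Schwarz inequality to the inner sum.
\end{proof}

\begin{lemma}[Records are spread out]\label{lem:spread}
Let $\psi$ be bounded and let $T\subseteq E$.
\begin{enumerate}
\item[\textup{(a)}] We have
$\sum_{S\supseteq T}\norm{\widehat\psi(S)}^2\le(4p)^{|T|}$.
\item[\textup{(b)}] If $\norm{\widehat\phi(S)}\le\norm{\widehat\psi(S)}$ for all
$S$, then $\norm{\omega_T\phi}^2\le(10p)^{|T|}$.
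\end{enumerate}
\end{lemma}
\begin{proof}
We have $D_e\psi=\sigma\chi_e\cdot(\psi|_{\omega_e=1}-\psi|_{\omega_e=0})$.
Iterating gives $\prod_{e\in T}D_e\psi=\sigma^{|T|}\chi_T\psi'$, where $\psi'$
does not depend on the bits in $T$ and has pointwise norm at most $2^{|T|}$. This
proves (a). For (b), group the terms in Lemma~\ref{lem:cond} by $L=S\cap T$.
By (a), the total is at most
$2^{|T|}\sum_{L\subseteq T}p^{|T|-|L|}(4p)^{|L|}=(10p)^{|T|}$.
\end{proof}

The only outside result that we need is the following, which is used in
Section~\ref{sec:alg}.

\begin{lemma}[Search on bounded-error inputs~\cite{HMW03}]\label{lem:search}
If each of $N$ Boolean functions of the input has a bounded-error quantum
algorithm with at most $C$ queries, then their OR has one with $O(C\sqrt N)$
queries. \qed
\end{lemma}

\section{From Potentials to Lower Bounds}\label{sec:transfer}

This section contains all of the quantum reasoning in the lower bound. It
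reduces our task to constructing the following object.

\begin{definition}[Potential]\label{def:potential}
Let $\theta\ge1$. A \emph{$\theta$-potential} is a function
$\beta\colon2^E\times X\to[0,1]$ with these properties.
\begin{enumerate}
\item[(P1)] $\beta(\varnothing,x)=1$ for all $x$.
\item[(P2)] $\beta(S,x)=0$ whenever $|S\cap\partial x|>k/2$.
\item[(P3)] For every $60np$-sparse set $S$ and every $e\in S$,
\[
  \sum_{x\in X}p^{\,1-|S\cap\partial x|}
  \big(\beta(S,x)-\beta(S\setm\{e\},x)\big)^2\le\theta\,.
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:transfer}
If a $\theta$-potential exists, then
$\Q(\SF_{kn,r})=\Omega\big(n^{k/2}/(\sqrt\theta\log n)\big)$.
\end{theorem}

\subsection{The Hard Inputs}

For a point $y$, let $w_y:=\omega_{\partial y\setm\{y_{-k}\}}$. This is the
indicator that the $r$ edges of $y$ of types other than $k$ are present in
$\omega$. For an edge $e$ of type $k$ and a point $x$, define
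\[
  N_e:=\prod_{y\in\lin(e)}(1-w_y)\,,\qquad
  N_e^x:=\prod_{y\in\lin(e)\setm\{x\}}(1-w_y)\,.
\]
For edges of other types, put $N_e:=N_e^x:=1$. None of these functions depends
on a bit of type $k$, and $N_e^x=N_e$ unless $e=x_{-k}$. For a fixed $e$ of
type $k$, the functions $w_y$ with $y\in\lin(e)$ depend on pairwise disjoint sets
of bits. Our inputs are
\[
  H(\omega):=\{e\in E:\ \omega_eN_e=1\}\,,\qquad
  H^x(\omega):=H(\omega)\cup\{x_{-k}\}\,.
\]
The hypergraph $H(\omega)$ never has a simplex, because
$\partial y\subseteq H(\omega)$ would give $w_y=1$ and hence $N_{y_{-k}}=0$. Let
\[
  \Pi_x:=\omega_{\partial x}\,N^x_{x_{-k}}\,.
\]
Whenever $\Pi_x=1$, the hypergraph $H^x(\omega)$ contains the simplex $x$. Since
$np^r=o(1)$,
\begin{equation}\label{eq:prob}
  \Pr[\Pi_x=1]=p^k(1-p^r)^{n-1}=(1-o(1))\,p^k\,.
\end{equation}

\subsection{Analysis of an Arbitrary Algorithm}

Consider an algorithm for $\SF_{kn,r}$ that makes $q$ queries and errs with
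probability at most $n^{-k}$. Reducing the error to this level costs a factor
$O(\log n)$, so it suffices to prove that $q=\Omega(n^{k/2}/\sqrt\theta)$.

Let $\psi_t(\omega)$ be the state on input $H(\omega)$ after $t$ queries and the
unitary that follows them. Let $\psi_t^x(\omega)$ be the corresponding state on
input $H^x(\omega)$. These are bounded functions of $\omega$. Let $B_x$ be the
operator given by $B_x\chi_S=\beta(S,x)\chi_S$. We shall show that $B_x\psi_t$
approximates $\psi_t^x$ on the event $\Pi_x=1$, on average over $x$.

\paragraph{Rewriting the query.}
Put $A_e:=N_e\delta_e$ and $A_e^x:=N_e^x\delta_e$, and define
\[
  R:=\Id-2\sum_{e\in E}(D_e+A_e)Q_e\,,\qquad
  R^x:=\Id-2\sum_{e\in E}(D_e+A_e^x)Q_e\,.
\]
Here $Q_e$ acts on $\cW$, and it commutes with all operators on the variable
$\omega$. The point of this form is that the parts of $R$ and $R^x$ that are not
diagonal in the Fourier basis carry the small factor $\delta_e$.

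\begin{lemma}\label{lem:query}
The operators $R$ and $R^x$ are unitary, and $R^x$ commutes with $\Pi_x$.
Moreover, $R\psi_t$ is the result of querying $H(\omega)$ in state $\psi_t$, and
$R^x\Pi_x\psi_t^x$ is the result of querying $H^x(\omega)$ in state
$\Pi_x\psi_t^x$.
\end{lemma}
\begin{proof}
On the range of $Q_e$, the operator $R$ acts as
\begin{equation}\label{eq:block}
  N_e(1-2\omega_e)+(1-N_e)(\Id-2D_e)\,,
\end{equation}
and $R^x$ acts in the same way with $N_e^x$ in place of $N_e$. The projectors
$N_e$ and $N_e^x$ commute with $\omega_e$ and $D_e$, so both operators are
unitary.

If $e$ has type other than $k$, then \eqref{eq:block} is multiplication by
$1-2\omega_e$. If $e\ne x_{-k}$ has type $k$, then $\Pi_x$ does not depend on
$\omega_e$. In both cases the block of $R^x$ commutes with $\Pi_x$. If
$e=x_{-k}$, then the product of that block and $\Pi_x$, in either order, is
$-\Pi_x$. Here $-1$ is also the phase of the true query, since
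$e\in H^x(\omega)$.

Finally, \eqref{eq:block} differs from the true phase $1-2\omega_eN_e$ by
$-2(1-N_e)D_e$. When $N_e=0$, the edge $e$ has type $k$, and flipping $\omega_e$
changes neither $H(\omega)$ nor $H^x(\omega)$. Hence $(1-N_e)D_e$ annihilates
$\psi_t$. For $e\neq x_{-k}$ it annihilates $\Pi_x\psi_t^x$ as well.
\end{proof}

The error caused by one query is controlled by two estimates, whose proofs are
postponed to Section~\ref{sec:deferred}. We write $[A,B]:=AB-BA$.

\newcommand{\lemComm}{For every edge $e$ and every bounded $\psi$,
\[
  \sum_x\norm{\Pi_x[A_e^x,B_x]\psi}^2=O(p^k\theta)\cdot\big(\norm\psi^2+n^{-k}\big)\,.
\]}
\newcommand{\lemBase}{For every edge $e$ and every $\psi$,
\[
  \sum_x\norm{\Pi_xB_x(A_e^x-A_e)\psi}^2\le4^kp^k\norm\psi^2\,.
\]}

\begin{lemma}\label{lem:comm}\lemComm\end{lemma}
\begin{lemma}\label{lem:base}\lemBase\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
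Define
\[
  \xi_t^x:=\Pi_x(\psi_t^x-B_x\psi_t)\,,\qquad
  \Xi_t:=\Big(\sum_x\norm{\xi_t^x}^2\Big)^{1/2}.
\]
The state $\psi_0=\psi_0^x$ does not depend on $\omega$, so (P1) gives $\Xi_0=0$.
Let $U$ be the unitary that follows query $t+1$. It acts only on $\cW$, so
Lemma~\ref{lem:query} gives
\[
  \xi_{t+1}^x=U\big(R^x\xi_t^x+\Pi_x(R^xB_x-B_xR)\psi_t\big)\,.
\]
Since $D_e$ commutes with $B_x$,
\[
  R^xB_x-B_xR=-2\sum_{e\in E}\big([A_e^x,B_x]+B_x(A_e^x-A_e)\big)Q_e\,.
\]
The terms for different $e$ have orthogonal ranges. Each $Q_e\psi_t$ is bounded,
and $\sum_e\norm{Q_e\psi_t}^2\le1$. As $|E|\,n^{-k}=o(1)$,
Lemmas~\ref{lem:comm} and~\ref{lem:base} yield
\[
  \sum_x\norm{\Pi_x(R^xB_x-B_xR)\psi_t}^2=O(p^k\theta)\,.
\]
By the triangle inequality, $\Xi_{t+1}\le\Xi_t+O(p^{k/2}\sqrt\theta)$. Therefore
$\Xi_q=O(q\,p^{k/2}\sqrt\theta)$.

On the other hand, the algorithm is correct on every input. The projector
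$P_{\rm acc}$ commutes with the contractions $\Pi_x$ and $B_x$. So, by
\eqref{eq:prob} and $c<1$, every point $x$ satisfies
\[
  \norm{\xi_q^x}\ge\norm{P_{\rm acc}\Pi_x\psi_q^x}-\norm{P_{\rm acc}\psi_q}
  \ge(1-o(1))\,p^{k/2}-n^{-k/2}\ge\tfrac12p^{k/2}\,.
\]
Hence $\Xi_q\ge\frac12n^{k/2}p^{k/2}$, and so $q=\Omega(n^{k/2}/\sqrt\theta)$.
\end{proof}

\subsection{Proofs of the Two Estimates}\label{sec:deferred}

A query can change several recorded edges at once, so we first extend (P3) to
such changes. For $S,S'\subseteq E$, let $X(S,S')$ be the set of points $x$ with
$|(S\triangle S')\cap\partial x|\le1$, and put
\[
  d(S,S'):=\Big(\sum_{x\in X(S,S')}p^{\,1-|S'\cap\partial x|}
  \big(\beta(S,x)-\beta(S',x)\big)^2\Big)^{1/2}.
\]
We always have $d(S,S')\le(n^kp^{1-k})^{1/2}\le n^k$.

\begin{lemma}\label{lem:multi}
If $S$ is $50np$-sparse and $|S\triangle S'|\le\ell\le10np$, then
$d(S,S')\le\ell\sqrt{(\ell+1)\theta}$.
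\end{lemma}
\begin{proof}
Split $X(S,S')$ into at most $\ell+1$ classes. For each $f\in S'\setm S$ there is
a class of the points with $f\in\partial x$, and one more class holds the
remaining points. For a given class, pass from $S$ to $S'$ one edge at a time.
First insert the edges of $S'\setm S$, starting with $f$ if the class has one,
and then delete the edges of $S\setm S'$.

All sets on the way lie in $S\cup S'$, so they are $60np$-sparse. For every $x$
in the class and every step, the larger of the two sets in the step contains
$S'\cap\partial x$. The weight of $x$ in (P3) is therefore at least its weight
in $d(S,S')$. By the triangle inequality, each class contributes at most
$\ell^2\theta$ to $d(S,S')^2$.
\end{proof}

\begin{reminder}[Lemma~\ref{lem:comm}]\lemComm\end{reminder}
\begin{proof}
Let $Y:=\lin(e)$ if $e$ has type $k$, and let $Y:=\varnothing$ otherwise. Write
$w_Z:=\prod_{y\in Z}w_y$ for $Z\subseteq Y$, and let $\nu:=\sum_{y\in Y}w_y$. Fix
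the constant $m:=\lceil3k/(cr-1)\rceil$, and split
\[
  2^\nu=\sum_{Z\subseteq Y}w_Z=F_0+F_1\,,
\]
where $F_0$ collects the terms with $|Z|\le m$. By \eqref{eq:matrices}, each
$w_Z$ has nonnegative matrix entries. Expanding the product that defines
$N_e^x$ shows that $|A_e^x(S',S)|\le M(S',S)$ for all $x$, where
$M:=\delta_e^+(F_0+F_1)$.

\emph{Step 1: reduction to a scalar estimate.}
We claim that $A_e^x$ acts on at most one coordinate in $\partial x$. If $e$ has
type other than $k$, then it acts only on coordinate $e$. If $e=x_{-k}$, then the
points $y\ne x$ on $\lin(e)$ share only $e$ with $x$. In the remaining case, $e$
has type $k$ and $e\notin\partial x$. Every edge involved in $w_y$ contains
$y_k$, so only the point $y\in\lin(e)$ with $y_k=x_k$ can involve an edge of
$\partial x$. This point shares at most one edge with $x$. The claim follows, and
so $A_e^x(S',S)=0$ unless $x\in X(S,S')$.

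The $(S',S)$ entry of $[A_e^x,B_x]$ is
$A_e^x(S',S)\,(\beta(S,x)-\beta(S',x))$. We use $\Pi_x\le\omega_{\partial x}$ and
Lemma~\ref{lem:cond}. Then, for each $S'$, we apply the triangle inequality in
the weighted Euclidean norm over $x$. This gives
\begin{equation}\label{eq:scalar}
  \sum_x\norm{\Pi_x[A_e^x,B_x]\psi}^2\le2^kp^{k-1}\sum_{S'}
  \Big(\sum_SM(S',S)\,d(S,S')\,\norm{\widehat\psi(S)}\Big)^2.
\end{equation}
Define scalar functions
\[
  \phi_0:=\sum_{S\text{ is }50np\text{-sparse}}\norm{\widehat\psi(S)}\,\chi_S\,,
  \qquad
  \phi_1:=\sum_{S\text{ is not }50np\text{-sparse}}\norm{\widehat\psi(S)}\,\chi_S\,.
\]
A nonzero entry of $\delta_e^+F_0$ has $|S\triangle S'|\le rm+1$. For these
entries and sparse $S$, Lemma~\ref{lem:multi} gives $d(S,S')=O(\sqrt\theta)$. For
all other terms we use $d(S,S')\le n^k$. All the quantities involved are
nonnegative, so the inner sum in \eqref{eq:scalar} is at most the $S'$
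coefficient of
\[
  \delta_e^+\big(O(\sqrt\theta)\,F_0\phi_0+n^kF_1\phi_0+n^k2^\nu\phi_1\big)\,.
\]
Since $\norm{\delta_e^+}^2\le4p$, the right side of \eqref{eq:scalar} is at most
\begin{equation}\label{eq:three}
  O(p^k)\cdot\big(\theta\norm{F_0\phi_0}^2+n^{2k}\norm{F_1\phi_0}^2
  +n^{2k}\norm{2^\nu\phi_1}^2\big)\,.
\end{equation}

\emph{Step 2: tail bounds.}
Let $G:=2^\nu\,\one[\nu>m]$. Pointwise in $\omega$, we have
$G^2\le\sum_{|Z|>m}4^{|Z|}w_Z$, and $w_Z$ is a product of $r|Z|$ distinct bits.
For $\phi\in\{\phi_0,\phi_1\}$, Lemma~\ref{lem:spread}(b) and the choice of $m$
give
\[
  \norm{G\phi}^2\le\sum_{i>m}\big(4n(10p)^r\big)^i
  =O\big(n^{-(cr-1)(m+1)}\big)=O(n^{-3k})\,.
\]
Next, a set of $r-1$ vertices lies in at most $2n$ edges of $E$. If $S$ is not
$50np$-sparse, then it contains $u:=\lceil50np\rceil$ edges through one such set.
By Lemma~\ref{lem:spread}(a) and $\binom{2n}{u}\le(6n/u)^u$,
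\[
  \norm{\phi_1}^2\le(kn)^{r-1}\binom{2n}{u}(4p)^u\le(kn)^{r-1}2^{-u}=O(n^{-3k})\,,
\]
because $np=n^{1-c}$ is a positive power of $n$.

Pointwise in $\omega$, we have $0\le F_0\le2^\nu\le2^m+G$ and $0\le F_1\le G$.
Consequently $\norm{F_0\phi_0}^2=O(\norm\psi^2+n^{-3k})$, while
$\norm{F_1\phi_0}^2$ and $\norm{2^\nu\phi_1}^2$ are $O(n^{-3k})$. Substituting in
\eqref{eq:three} and using $\theta\ge1$ completes the proof.
\end{proof}

\begin{reminder}[Lemma~\ref{lem:base}]\lemBase\end{reminder}
\begin{proof}
Only points with $x_{-k}=e$ contribute, and for them
$A_e^x-A_e=w_xN_e^x\delta_e$. Let $P_x$ be the projector onto the span of the
$\chi_S$ with $|S\cap\partial x|\le k/2$. By (P2), $B_x=P_xB_xP_x$.
Lemma~\ref{lem:cond} gives
\[
  \norm{\Pi_xP_x}^2\le2^kp^{k/2}\,,\qquad
  \norm{P_xw_x}^2=\norm{w_xP_x}^2\le2^kp^{k/2-1}\,.
\]
Hence $\norm{\Pi_xB_xw_x}^2\le4^kp^{k-1}$. As $w_x^2=w_x$, the sum in the
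statement is at most
\[
  4^kp^{k-1}\sum_{x\in\lin(e)}\norm{w_xN_e^x\delta_e\psi}^2\,.
\]
The functions $w_xN_e^x$ for $x\in\lin(e)$ are indicators of disjoint events. So
the last sum is at most $\norm{\delta_e\psi}^2=p\norm\psi^2$.
\end{proof}

\section{Potentials Based on Codegrees}\label{sec:potentials}

We now construct two potentials. The first uses a single threshold and is better
in low rank. The second determines the limit of $a_r$. When $S$ and $e\in S$ are
fixed, $\Delta$ denotes the change in a quantity between $S\setm\{e\}$ and $S$.
Since isolated vertices may be added to an input, $\Q(\SF_{n,r})$ is
nondecreasing in $n$. So it is enough to have lower bounds when the number of
vertices is a multiple of $k$.

\subsection{A Single Threshold}

Let $L:=(np)^{2/3}$, and define
\[
  \beta(S,x):=\one\big[\,|S\cap\partial x|\le1\,\big]\cdot
  \prod_{I\subseteq[k],\ |I|=2}\max\Big\{0,\ 1-\frac{\codeg_S(x_{-I})}{L}\Big\}\,.
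\]

\begin{lemma}\label{lem:pair}
This function is an $O(n^{2/3}p^{-1/3})$-potential.
\end{lemma}
\begin{proof}
Property (P1) is clear, and (P2) holds because $k\ge3$. For (P3), let $S$ be
$60np$-sparse and let $e\in S$ have type $i$. There are two kinds of points with
$\Delta\beta(x)\ne0$.

The first kind has $S\cap\partial x=\{e,x_{-i'}\}$ for some $i'\ne i$, and
$\codeg_{S\setm\{e\}}(x_{-\{i,i'\}})<L$. Fix $i'$. As $x$ runs over $\lin(e)$,
the face $x_{-\{i,i'\}}$ is fixed, and the edges $x_{-i'}$ are distinct edges
containing it. So there are fewer than $L$ such points. Each has weight $1/p$,
and the first kind contributes at most $rL/p$ in all.

The second kind has $|S\cap\partial x|\le1$. Then $|\Delta\beta(x)|\le r/L$, and
$x_{-\{i,i'\}}\subseteq e$ for some $i'\ne i$. For fixed $i'$, the last condition
defines a plane of $n^2$ points. The points of this plane with no edge in $S$
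have weight $p$ each. To count the others, fix a type $i''$, and split the plane
into $n$ parallel lines along a coordinate in $\{i,i'\}\setm\{i''\}$. On each
line, the edges $x_{-i''}$ are distinct and share $r-1$ vertices, so at most
$60np$ of them belong to $S$. Thus $O(n^2p)$ points of the plane have an edge in
$S$, and those of the second kind have weight $1$. The second kind therefore
contributes $O(n^2p/L^2)$.

Both $L/p$ and $n^2p/L^2$ equal $n^{2/3}p^{-1/3}$.
\end{proof}

By Theorem~\ref{thm:transfer}, we get
$\Q(\SF_{kn,r})=\Omega(n^{k/2-1/3-c/6}/\log n)$. Letting $c$ decrease to $1/r$
proves the following.

\begin{theorem}\label{thm:pair}
For all fixed $r\ge2$ and $\varepsilon>0$, we have
$\Q(\SF_{n,r})=\Omega\big(n^{r/2+(r-1)/(6r)-\varepsilon}\big)$. \qed
\end{theorem}

\subsection{A Hierarchy of Thresholds}

Fix an integer $j$ with $1\le j\le k/2+1$, and put $\gamma:=1/(j+1)$. For
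$1\le v\le j$, the threshold for a face that omits $v$ vertices of a point is
\[
  L_v:=n^{\gamma\,(v(v+1)/2-1)}\,.
\]
These numbers satisfy
\begin{equation}\label{eq:thresholds}
  L_1=1\,,\qquad L_v/L_{v-1}=n^{\gamma v}\,,\qquad
  n^{\gamma v(v+1)}/L_v^2=n^{2\gamma}\,.
\end{equation}
For $I\subseteq[k]$ with $1\le|I|\le j$, let
\[
  z_I=z_I(S,x):=\codeg_S(x_{-I})/L_{|I|}\,.
\]
In particular, $z_{\{i\}}$ is the indicator that $x_{-i}\in S$. We use two
piecewise linear ramps, which are soft versions of ``heavy'' and ``light'':
\[
  h(z):=\min\{1,\max\{0,2z-1\}\}\,,\qquad g(z):=\min\{1,\max\{0,2-z\}\}\,.
\]
Both are $2$-Lipschitz. We have $h(z)=1$ for $z\ge1$ and $h(z)=0$ for
$z\le1/2$, while $g(z)=1$ for $z\le1$ and $g(z)=0$ for $z\ge2$. Define
\begin{align*}
  u_I(S,x)&:=g(z_I)\prod_{i\in I}h\big(z_{I\setm\{i\}}\big)
  \qquad\text{for }2\le|I|\le j\,,\\
  \beta(S,x)&:=\prod_{2\le|I|\le j}\big(1-u_I(S,x)\big)\cdot
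  \prod_{|I|=j}\big(1-h(z_I)\big)\,.
\end{align*}

\begin{lemma}\label{lem:vanish}
We have $\beta(\varnothing,x)=1$. If $|S\cap\partial x|\ge j$, then
$\beta(S,x)=0$.
\end{lemma}
\begin{proof}
The first claim holds because $h(0)=0$. For the second, choose a set $J$ of $j$
types with $x_{-i}\in S$ for all $i\in J$. If $z_J\ge1$, then the factor
$1-h(z_J)$ vanishes. Otherwise, let $I$ be a minimal nonempty subset of $J$ with
$z_I<1$. It is not a singleton, and $z_{I\setm\{i\}}\ge1$ for all $i\in I$.
Hence $u_I(S,x)=1$.
\end{proof}

\begin{lemma}\label{lem:lipschitz}
For every $S\subseteq E$ and $e\in S$, we have
$\sum_x(\Delta\beta(x))^2=O(n^{2\gamma})$.
\end{lemma}
\begin{proof}
The function $\beta$ is a product of $O(1)$ factors with values in $[0,1]$, so it
suffices to prove the bound for each factor. Observe that
$\Delta z_J(x)=1/L_{|J|}$ if $x_{-J}\subseteq e$, and that $\Delta z_J(x)=0$
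otherwise. The points with $x_{-J}\subseteq e$ all agree in the coordinates
outside $J$.

Consider first a factor $1-h(z_I)$ with $|I|=j$. It changes on at most $n^j$
points, by at most $2/L_j$ on each. Since $j=\gamma j(j+1)$,
\eqref{eq:thresholds} gives $n^j/L_j^2=n^{2\gamma}$, as required.

Now consider $u_I$, where $|I|=v\ge2$. Let $J$ range over $I$ and its subsets of
size $v-1$, and let $Y_J$ be the set of points with $x_{-J}\subseteq e$ and
$\Delta u_I(x)\ne0$. The Lipschitz property of the ramps gives
\begin{equation}\label{eq:YJ}
  \sum_x(\Delta u_I(x))^2=O\Big(\sum_J|Y_J|/L_{|J|}^2\Big)\,.
\end{equation}
Fix $J$. All points of $Y_J$ have the same face $F:=x_{-I}$. Each of them
satisfies $u_I(S^*,x)>0$ for some $S^*\in\{S,S\setm\{e\}\}$, which means that
\[
  \codeg_{S^*}(F)<2L_v
  \qquad\text{and}\qquad
  \codeg_{S^*}(F\cup\{x_i\})>L_{v-1}/2\quad\text{for all }i\in I\,.
\]
For a given $S^*$, Lemma~\ref{lem:handshake} leaves at most
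$4L_v/L_{v-1}=4n^{\gamma v}$ choices for each coordinate $x_i$ with $i\in J$. The
other coordinates are fixed. Writing $b:=|J|$ and using $v\le b+1$, we obtain
\[
  \frac{|Y_J|}{L_b^2}\le\frac{2\,(4n^{\gamma v})^b}{L_b^2}
  =O\Big(\frac{n^{\gamma b(b+1)}}{L_b^2}\Big)=O(n^{2\gamma})\,,
\]
by \eqref{eq:thresholds}. Together with \eqref{eq:YJ}, this proves the lemma.
\end{proof}

Lemma~\ref{lem:vanish} gives (P1), and it gives (P2) because $j-1\le k/2$. It
also shows that $\Delta\beta(x)\ne0$ only if $|S\cap\partial x|\le j$, in which
case the weight of $x$ in (P3) is at most $p^{1-j}$. By
Lemma~\ref{lem:lipschitz}, $\beta$ is thus an $O(n^{2/(j+1)}p^{1-j})$-potential.
Theorem~\ref{thm:transfer} now gives
\[
  \Q(\SF_{kn,r})=\Omega\big(n^{k/2-1/(j+1)-c(j-1)/2}/\log n\big)\,,
\]
and we again let $c$ decrease to $1/r$.

\begin{theorem}\label{thm:hierarchy}
For every $r\ge2$ and every integer $j$ with $1\le j\le(r+3)/2$,
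\[
  a_r\ge\frac12-\frac1{j+1}-\frac{j-1}{2r}\,.
\]
In particular, $a_r\ge1/2-\sqrt{2/r}$.
\end{theorem}
\begin{proof}
The first statement was just proved. For the second, take
$j:=\lceil\sqrt{2r}\rceil-1$. Then $1\le j<\sqrt{2r}\le(r+2)/2$, and each of the
two subtracted terms is at most $1/\sqrt{2r}$.
\end{proof}

\section{An Algorithm for Every Rank}\label{sec:alg}

Let $H$ be an arbitrary $r$-uniform hypergraph on $[n]$. In this section
$V_1,\dots,V_k$ are copies of $[n]$. We say that $x_{-i}$ is \emph{present} if
its $r$ entries are distinct and form an edge of $H$. This can be tested with at
most one query. If $x_{-1},\dots,x_{-k}$ are all present, then the entries of $x$
are distinct, since $k\ge3$. So $H$ has a simplex if and only if some point has
all its edges present.

\subsection{The Algorithm}

Let $s:=\lfloor n^{1/2^{k-1}}\rfloor$ and $n_i:=s^{2^{i-1}}\le n$. Partition
$V_i$ into at most $2n/n_i$ blocks of size at most $n_i$. A \emph{box} is a
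product $C_1\times\dots\times C_k$ of blocks.

For a fixed box, Algorithm~\ref{alg:test} receives an index $i$, an explicit set
$T\subseteq C_1\times\dots\times C_i$, and vertices $x_{i+1},\dots,x_k$. It
decides whether there is $(x_1,\dots,x_i)\in T$ for which
$x_{-1},\dots,x_{-i}$ are all present. The full algorithm applies
Lemma~\ref{lem:search} to all the boxes, calling
$\textsc{Test}(k,C_1\times\dots\times C_k)$ on each.

\begin{algorithm}[ht]
\caption{Searching inside the box $C_1\times\dots\times C_k$}\label{alg:test}
\begin{algorithmic}[1]
\Procedure{Test}{$i,\,T,\,x_{i+1},\dots,x_k$}
  \If{$i=1$}
    \State \Return whether $T\ne\varnothing$ and $x_{-1}$ is present
  \EndIf
  \State query $x_{-i}$ for every $(x_1,\dots,x_{i-1})\in C_1\times\dots\times C_{i-1}$
  \For{$x_i\in C_i$} \Comment{no queries needed}
    \State $T_{x_i}\gets\{(x_1,\dots,x_{i-1}):\ (x_1,\dots,x_i)\in T
      \text{ and }x_{-i}\text{ is present}\}$
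  \EndFor
  \State \Return $\bigvee_{x_i\in C_i}\textsc{Test}(i-1,\,T_{x_i},\,x_i,\dots,x_k)$
    \Comment{by Lemma~\ref{lem:search}}
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of the Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
The edge $x_{-i}$ does not depend on $x_i$, so the queries made at level $i$
determine every set $T_{x_i}$. Correctness with bounded error follows by
induction on $i$.

Let $q_i$ be the query cost at level $i$. Then $q_1=1$, and for $i\ge2$,
\[
  q_i\le n_1\cdots n_{i-1}+O(\sqrt{n_i}\,q_{i-1})
  =s^{2^{i-1}-1}+O\big(s^{2^{i-2}}q_{i-1}\big)\,.
\]
By induction, $q_i=O(s^{2^{i-1}-1})$. There are $O(n^k/s^{2^k-1})$ boxes, so the
total number of queries is
\[
  O\Big(\sqrt{n^k/s^{2^k-1}}\cdot s^{2^{k-1}-1}\Big)
  =O\big(n^{k/2}/\sqrt s\big)=O\big(n^{k/2-2^{-k}}\big)\,.\qedhere
\]
\end{proof}

\section{Concluding Remarks}

We have shown that quantum algorithms beat Grover search for simplex detection
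in every rank, and that the saving $1/2-a_r$ in the exponent tends to zero. The
saving lies between $2^{-(r+1)}$ and $\sqrt{2/r}$. The main remaining question is
whether it decays polynomially or exponentially.

Our hard inputs cannot show that it decays faster than $1/r$. They have density
about $n^{-1/r}$, and on such inputs a search for an edge, followed by a search
for the last vertex, already saves $1/(2r)$. A faster rate of decay would
therefore need denser simplex-free inputs. It also remains open whether
$a_r<a_{r+1}$ for every $r$, and the exact value of $a_r$ is not known for any
$r\ge2$.

\begin{thebibliography}{BBBV97}

\bibitem[BBBV97]{BBBV97}
C.~H. Bennett, E.~Bernstein, G.~Brassard, and U.~Vazirani.
Strengths and weaknesses of quantum computing.
\emph{SIAM J. Comput.}, 26(5), 1997.

\bibitem[BDH+05]{BDH05}
H.~Buhrman, C.~D\"urr, M.~Heiligman, P.~H{\o}yer, F.~Magniez, M.~Santha, and
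R.~de~Wolf. Quantum algorithms for element distinctness.
\emph{SIAM J. Comput.}, 34(6), 2005.

\bibitem[Bel26]{Bel26}
A.~Belovs. Tight quantum lower bound for $k$-distinctness. In \emph{FOCS}, 2026.

\bibitem[BR14]{BR14}
A.~Belovs and A.~Rosmanis. On the power of non-adaptive learning graphs.
\emph{Comput. Complexity}, 23(2), 2014.

\bibitem[B\v{S}13]{BS13}
A.~Belovs and R.~\v{S}palek. Adversary lower bound for the $k$-sum problem.
In \emph{ITCS}, 2013.

\bibitem[BY24]{BY24}
S.~Ben-David and Z.~Yu. Quantum algorithms for hypergraph simplex finding.
arXiv:2409.00239, 2024.

\bibitem[CGZ26]{CGZ26}
A.~Cornelissen, A.~S. Gilani, and X.~Zhou.
A quantum lower bound for triangle finding. arXiv:2611.06751, 2026.

\bibitem[CH21]{CH21}
A.~Chakrabarti and T.~Haris. Counting simplices in hypergraph streams.
arXiv:2112.11016, 2021.

\bibitem[CN85]{CN85}
N.~Chiba and T.~Nishizeki. Arboricity and subgraph listing algorithms.
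\emph{SIAM J. Comput.}, 14(1), 1985.

\bibitem[Gro96]{Gro96}
L.~K. Grover. A fast quantum mechanical algorithm for database search.
In \emph{STOC}, 1996.

\bibitem[GZ26]{GZ26}
A.~S. Gilani and X.~Zhou.
Superlinear quantum query lower bounds for subgraph detection.
arXiv:2609.40263, 2026.

\bibitem[HM23]{HM23}
Y.~Hamoudi and F.~Magniez.
Quantum time--space tradeoff for finding multiple collision pairs.
\emph{ACM Trans. Comput. Theory}, 15, 2023.

\bibitem[HMW03]{HMW03}
P.~H{\o}yer, M.~Mosca, and R.~de~Wolf. Quantum search on bounded-error inputs.
In \emph{ICALP}, 2003.

\bibitem[LG14]{LG14}
F.~Le~Gall.
Improved quantum algorithm for triangle finding via combinatorial arguments.
In \emph{FOCS}, 2014.

\bibitem[LNT16]{LNT16}
F.~Le~Gall, H.~Nishimura, and S.~Tani.
Quantum algorithms for finding constant-sized sub-hypergraphs.
\emph{Theoret. Comput. Sci.}, 609, 2016.

\bibitem[MSS07]{MSS07}
F.~Magniez, M.~Santha, and M.~Szegedy.
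Quantum algorithms for the triangle problem.
\emph{SIAM J. Comput.}, 37(2), 2007.

\bibitem[\v{S}S06]{SS06}
R.~\v{S}palek and M.~Szegedy. All quantum adversary methods are equivalent.
\emph{Theory Comput.}, 2, 2006.

\bibitem[Zha05]{Zha05}
S.~Zhang. On the power of Ambainis lower bounds.
\emph{Theoret. Comput. Sci.}, 339, 2005.

\bibitem[Zha19]{Zha19}
M.~Zhandry.
How to record quantum queries, and applications to quantum indifferentiability.
In \emph{CRYPTO}, 2019.

\end{thebibliography}

\end{document}
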